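\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\renewcommand{\labelenumi}{{\rm(\textit{\roman{enumi}})}}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\calO}{\mathcal O}
\newcommand{\HH}{\mathrm H}
\newcommand{\DD}{\mathrm D}
\newcommand{\Dc}{\mathrm D^b_c(R)}
\newcommand{\hstar}{\mathbin{\hat\ast}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
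\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tord}{tord}

\title{Brauer Groups and Torsion Orders for Algebraic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S$ be a smooth projective surface with a rational decomposition of the diagonal over an
algebraically closed field of characteristic $p>0$. Kahn computed the torsion order of $S$ up to
an undetermined power of $p$. We determine this power: the torsion order is the least positive
integer that kills both the Brauer group of $S$ and the Witt vector cohomology
$\HH^2(S,W\calO_S)$. In particular, $S$ is universally $\CH_0$-trivial if and only if $\Br(S)$
and $\HH^2(S,\calO_S)$ vanish.
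\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field and let $S$ be a smooth, projective, connected surface
over $k$ with a closed point $x_0$. The generic point of $S$ defines a zero-cycle $\delta_S$ on
$S_{k(S)}$. The order of $\delta_S-x_0$ in $\CH_0(S_{k(S)})$ is the \emph{torsion order}
$\tord(S)$, cf.\ \cite{Ka}, \cite{CL}. We assume that it is finite. This means that the diagonal
of $S$ decomposes rationally in the sense of Bloch and Srinivas, \cite{BS}, and it holds, for
example, for all unirational surfaces and all Enriques surfaces. Then $\tord(S)$ is the least
positive integer that kills the group $A_0(S_L)$ of zero-cycle classes of degree $0$ for every
field $L\supseteq k$. It is a stable birational invariant, and $S$ is called \emph{universally
$\CH_0$-trivial} if $\tord(S)=1$.

The following is known about its value: a complex surface as above with torsion free
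N\'eron--Severi group has torsion order $1$, \cite{ACP}; in characteristic $0$, the torsion order
is the exponent of $\NS(S)_{\rm tors}$, \cite{Ka}; in characteristic $p>0$, the same formula holds
up to a power of $p$, \cite{Ka}. The finer study of the birational motives of these surfaces in
\cite{SY} inverts $p$ as well.

This article treats the remaining power of $p$. It cannot be read off from the torsion of the
N\'eron--Severi group, of the Picard scheme or of crystalline cohomology: a supersingular K3
surface has none of these, and yet it is not universally $\CH_0$-trivial. To our knowledge, the
only general results on the $p$-part are lower bounds. They come from differential forms,
\cite{To}, from the Brauer group, \cite{ABBB}, and from the action of correspondences on
Hodge--Witt cohomology, \cite{Gr}, \cite{CR}.

Writing $\exp$ for the exponent of a group, we prove in theorem \ref{main} that
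\begin{equation}\label{formula}
\tord(S)=\lcm\bigl(\exp\Br(S),\ \exp\HH^2(S,W\calO_S)\bigr)
\end{equation}
in every characteristic $p>0$. Equivalently, the $p$-part of $\tord(S)$ is the least power of $p$
that kills all global de Rham--Witt forms of positive degree and finite length. No hypothesis is
made on liftability, on the Picard scheme or on the torsion of crystalline cohomology. Neither
term of \eqref{formula} can be dropped, as Enriques surfaces in characteristic $2$ show.

It follows that $S$ is universally $\CH_0$-trivial if and only if $\Br(S)=0$ and
$\HH^2(S,\calO_S)=0$. At the end of the article, we evaluate \eqref{formula} in two opposite
situations. If $\chi(\calO_S)=1$, the torsion order is the exponent of the group scheme
$\Pic^\tau_S$. If $\HH^1(S,\calO_S)$ and $\HH^0(S,\Omega^1_S)$ vanish, its $p$-part is the
$p$-part of the exponent of the discriminant group of the N\'eron--Severi lattice. Thus, every
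Enriques surface has torsion order $2$, and every supersingular K3 surface has torsion order $p$.

\medskip

Away from $p$, a torsion cycle of codimension $2$ on $S\times S$ is detected by its class in
\'etale cohomology, and this class can be analysed by the K\"unneth formula; see \cite{GO} for this
method. The first step has a $p$-adic counterpart due to Gros and Suwa, \cite{GS}. The second step
is easy for $\ell\neq p$ because every complex of $\bbZ_\ell$-modules is the direct sum of its
shifted cohomology groups. At $p$, we have to use Ekedahl's product of complexes over the Raynaud
ring, \cite{Ek2}, and such complexes do not split. A plain d\'evissage only bounds the torsion order
by a product of exponents. In the second section, we show that the Bockstein morphisms responsible
for this loss extend to the whole complex.

In the third section, we apply this result to the class of the diagonal. This expresses the
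$p$-part of $\tord(S)$ through $\HH^2(S,W\calO_S)$ and $\HH^2(S,W\Omega^1_S)$. The cup product
pairing of de Rham--Witt forms then allows us to replace the latter group by the Brauer group.

\section{Complexes over the Raynaud Ring}

\subsection{The Raynaud Ring}

From here on, $k$ is algebraically closed of characteristic $p>0$. Let $W$ be its ring of Witt
vectors with Frobenius $\sigma$, let $W_a=W/p^aW$ and let $K=W[1/p]$. For an abelian group $G$, we
denote by $G[n]$ its $n$-torsion and by $G\{p\}$ its $p$-primary torsion.

\begin{defn}[$R$-module]
An \emph{$R$-module} is a graded module over the Raynaud ring $R$, that is, a complex of
$W$-modules $(N^i,d)_{i\in\bbZ}$ with a $\sigma$-linear map $F$ and a $\sigma^{-1}$-linear map $V$
on each $N^i$, such that
\[
FV=VF=p\qquad\text{and}\qquad FdV=d.
\]
Morphisms are $W$-linear of degree $0$ and commute with $F$, $V$ and $d$.
\end{defn}

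These relations imply $dF=pFd$ and $Vd=pdV$. Let $\DD(R)$ be the derived category of $R$-modules.
For $M\in\DD(R)$, each $\HH^j(M)$ is an $R$-module with components $\HH^j(M)^i$. The bounded
complexes whose cohomology is coherent in the sense of \cite{IR}, I, \S3 form a full triangulated
subcategory $\Dc$, which is stable under truncation; see \cite{Il2}, \S2.

\begin{notation}
We write $[j]$ for the shift in $\DD(R)$ and $\tw i$ for the shift of the internal grading, so that
$(N\tw i)^m=N^{m-i}$. We regard $W$, $W_a$, $K$ and $K/W$ as $R$-modules concentrated in degree $0$
with $F=\sigma$ and $V=p\sigma^{-1}$. The modules $W\tw i$ and $W_a\tw i$ are coherent.
\end{notation}

We will use the following standard facts of semilinear algebra over $k$, cf.\ \cite{Il1}, II, \S5.

\begin{lemma}\label{lang}
Let $C$ be a finitely generated $W$-module with a $\sigma$-linear endomorphism $F$.
\begin{enumerate}
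\item The map $1-F\colon C\to C$ is surjective.
\item If $F$ is bijective, then $C=C^{F=1}\otimes_{\bbZ_p}W$.
\item If $C$ has finite length, it is the direct sum of a submodule on which $F$ is bijective and a
submodule on which $F$ is nilpotent. \qed
\end{enumerate}
\end{lemma}

\subsection{Injective Modules}

The aim of this subsection is a vanishing result for extensions by $(K/W)\tw i$. The modules
involved need not be coherent.

\begin{lemma}\label{inj_skew}
Let $\theta$ be $\sigma$ or $\sigma^{-1}$, and let $\Lambda=W_\theta[T]$ be the skew polynomial ring
with $Ta=\theta(a)T$. If $T$ acts on $I=K/W$ by $\theta$, then $I$ is an injective left
$\Lambda$-module.
\end{lemma}

\begin{proof}
The ring $\Lambda/p=k_\theta[T]$ is a left principal ideal domain. As $k$ is algebraically closed,
every non-zero element of this ring acts surjectively on $I[p]\cong k$. Hence, $I[p]$ is injective
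over $\Lambda/p$. Let $0\to I\to E\to N\to0$ be an extension of $\Lambda$-modules with $pN=0$. Since
$I$ is $p$-divisible, the sequence $0\to I[p]\to E[p]\to N\to0$ is exact. It splits, and so does the
given extension. By induction, $\Ext^1_\Lambda(N,I)=0$ whenever $N$ is killed by a power of $p$.

Now we check Baer's criterion. Let $\mathfrak a$ be a left ideal and let
$\varphi\colon\mathfrak a\to I$ be $\Lambda$-linear. The ring $\Lambda$ is left noetherian.
Therefore, $p^n\varphi=0$ for some $n$, and the ascending chain of left ideals
$\{x\in\Lambda: p^cx\in\mathfrak a\}$ is stationary from some index $c$ on. This gives
$p^{n+c}\Lambda\cap\mathfrak a\subseteq p^n\mathfrak a$, so $\varphi$ extends by zero to
$\mathfrak a+p^{n+c}\Lambda$. The quotient of $\Lambda$ by this ideal is killed by $p^{n+c}$. By the
first paragraph, $\varphi$ extends to $\Lambda$.
\end{proof}

Let $I'$ denote the $R$-module in degree $0$ with underlying $W$-module $K/W$ and with operators
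$F=p\sigma$, $V=\sigma^{-1}$. Let $J_i$ be the $R$-module which is $I'$ in degree $i-1$ and $K/W$ in
degree $i$, with $d=\id$. The relation $FdV=d$ holds since $\sigma\sigma^{-1}=\id$. By construction,
there is an exact sequence
\begin{equation}\label{J_seq}
0\longto(K/W)\tw i\longto J_i\longto I'\tw{i-1}\longto0.
\end{equation}

\begin{lemma}\label{J_inj}
The $R$-module $J_i$ is injective.
\end{lemma}

\begin{proof}
Let $N$ be an $R$-module and let $\varphi\colon N^i\to K/W$ be $W$-linear with
$\varphi F=\sigma\varphi$. From $FV=p$ we get $\varphi V=p\sigma^{-1}\varphi$. If $\varphi$ is the
component of degree $i$ of a morphism $N\to J_i$, then the component of degree $i-1$ has to be
$\varphi'=\varphi d$. This choice does define a morphism, because $\varphi'd=0$ and
\[
\varphi'V=\sigma^{-1}\varphi FdV=\sigma^{-1}\varphi',\qquad
\varphi'F=p\varphi Fd=p\sigma\varphi'.
\]
Thus, $\Hom_R(N,J_i)=\Hom_{W_\sigma[F]}(N^i,K/W)$. By lemma \ref{inj_skew}, this is an exact functor
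of $N$.
\end{proof}

\begin{prop}\label{ext2}
Let $N$ be an $R$-module such that $N^{i-2}$ is a torsion group. Then
$\Ext^2_R(N,(K/W)\tw i)=0$.
\end{prop}

\begin{proof}
By \eqref{J_seq} and lemma \ref{J_inj}, we have to show that every extension
\[
0\longto I'\tw{i-1}\longto E\longto N\longto0
\]
splits. The $W$-submodule $dE^{i-2}$ of $E^{i-1}$ is stable under $V$, since $Vd=pdV$. Every
$x\in E^{i-2}=N^{i-2}$ is killed by some $p^m$, and then $V^mdx=p^mdV^mx=0$. As $V$ is bijective on
$I'$, it follows that $I'\cap dE^{i-2}=0$.

Hence, $I'$ embeds into $E^{i-1}/dE^{i-2}$ as a module over $W_{\sigma^{-1}}[V]$. Lemma
\ref{inj_skew} provides a $W$-linear map $r\colon E^{i-1}\to I'$ which is the identity on $I'$ and
satisfies $rd=0$ and $rV=\sigma^{-1}r$. Finally, $\sigma^{-1}rF=rVF=pr$ shows that $rF=p\sigma r$.
Therefore, $r$ is a morphism of $R$-modules $E\to I'\tw{i-1}$, and it splits the extension.
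\end{proof}

\subsection{Bockstein Morphisms}

For $a\geq1$, the \emph{Bockstein morphism} $\beta$ is defined by the distinguished triangle
\begin{equation}\label{bockstein}
W\tw i[-1]\stackrel{p^a}\longto W\tw i[-1]\longto W_a\tw i[-1]\stackrel\beta\longto W\tw i.
\end{equation}
In this subsection, we fix a complex $M\in\Dc$ such that $\HH^j(M)=0$ for $j>2$ and such that
$\HH^2(M)^i$ is a torsion group for $i\leq0$. We consider the truncation triangle
\begin{equation}\label{trunc}
\tau_{\leq1}M\stackrel\iota\longto M\stackrel q\longto\HH^2(M)[-2]\longto(\tau_{\leq1}M)[1].
\end{equation}

\begin{prop}\label{extend}
Let $i\leq2$ and let $u\colon\tau_{\leq1}M\to W_a\tw i[-1]$ be a morphism. Then there is a morphism
$\psi\colon M\to W\tw i$ in $\Dc$ with $\psi\iota=\beta u$.
\end{prop}

\begin{proof}
Let $j\colon W_a\tw i[-1]\to(K/W)\tw i[-1]$ be induced by division by $p^a$. The extension
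$0\to W\to W\to W_a\to0$ is the corresponding pull-back of $0\to W\to K\to K/W\to0$. Therefore,
$\beta=\beta'j$ for a morphism $\beta'\colon(K/W)\tw i[-1]\to W\tw i$ in $\DD(R)$. By \eqref{trunc},
the obstruction to extending $ju$ along $\iota$ lies in
\[
\Hom_{\DD(R)}\bigl(\HH^2(M)[-3],(K/W)\tw i[-1]\bigr)=\Ext^2_R\bigl(\HH^2(M),(K/W)\tw i\bigr).
\]
This group vanishes by proposition \ref{ext2}. Let $\psi$ be the composition of such an extension
with $\beta'$. It is a morphism of $\Dc$, because this subcategory is full.
\end{proof}

\begin{thm}[Lifting theorem]\label{lifting}
Suppose that there is a finite direct sum decomposition
\[
\tau_{\leq1}M=P\oplus\bigoplus_\nu W_{a_\nu}\tw{i_\nu}[-1]\qquad\text{with }i_\nu\leq2.
\]
Let $\Phi$ be a covariant cohomological functor from $\Dc$ to abelian groups, and let $e$ be an
integer that kills all groups $\Phi(W\tw{i_\nu})$. If $\gamma\in\Phi(M)$ satisfies
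$e\,\Phi(q)(\gamma)=0$, then $e\gamma$ lies in the image of the canonical map
\[
\Phi(P)\oplus\bigoplus_\nu\Phi(W\tw{i_\nu}[-1])\longto\Phi(M).
\]
\end{thm}

\begin{proof}
By \eqref{trunc}, we have $e\gamma=\Phi(\iota)(y)$ for some $y\in\Phi(\tau_{\leq1}M)$. Let $u_\nu$ be
the projection onto $W_{a_\nu}\tw{i_\nu}[-1]$, and put $y_\nu=\Phi(u_\nu)(y)$. Choose $\psi_\nu$ with
$\psi_\nu\iota=\beta u_\nu$ by proposition \ref{extend}. In the group $\Phi(W\tw{i_\nu})$, we obtain
\[
\Phi(\beta)(y_\nu)=\Phi(\psi_\nu)(e\gamma)=e\,\Phi(\psi_\nu)(\gamma)=0.
\]
By \eqref{bockstein}, each $y_\nu$ comes from $\Phi(W\tw{i_\nu}[-1])$.
\end{proof}

\begin{remark}
Without proposition \ref{extend}, one has to multiply by $e$ a second time to kill
$\Phi(\beta)(y_\nu)$. This would give the conclusion for $e^2\gamma$ only.
\end{remark}

\subsection{Products in Hodge--Witt Cohomology}

Let $X$ be a smooth, projective, connected variety of dimension $m$ over $k$. We put
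$M(X)=\mathrm R\Gamma(X,W\Omega^\bullet_X)\in\DD(R)$, so that
\[
\HH^j(M(X))^i=\HH^j(X,W\Omega^i)=\varprojlim_n\HH^j(X,W_n\Omega^i).
\]
After inverting $p$, these groups are the graded pieces of the slope filtration of crystalline
cohomology, \cite{Il1}, II, \S\S2--3. As usual, $\HH^{i+j}(X,\bbZ/p^n(i))$ stands for the \'etale
cohomology group $\HH^j(X,W_n\Omega^i_{\log})$. The groups with coefficients in $\bbZ_p(i)$ and
$\bbQ_p/\bbZ_p(i)$ are the projective and the inductive limit over $n$. For $i=1$, we get the flat
cohomology of $\mu_{p^n}$. The next three propositions contain the known results that we need.

\begin{prop}\label{hw}\
\begin{enumerate}
\item The complex $M(X)$ belongs to $\Dc$. In particular, if $d$ vanishes on $\HH^j(X,W\Omega^i)$,
then the quotient of this group by $\bigcup_{s\geq0}F^sd\,\HH^j(X,W\Omega^{i-1})$ is a finitely
generated $W$-module.
\item The groups $\HH^0(X,W\Omega^i)$ and $\HH^1(X,W\calO)$ are torsion free. The $W$-modules
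$\HH^j(X,W\Omega^m)$ are finitely generated, and $F$ is bijective on them.
\item The kernel $\Fil^n$ of $W\Omega^1\to W_n\Omega^1$ fits into an exact sequence of sheaves
\[
0\longto W\calO\xrightarrow{(F^n,\,-F^nd)}W\calO\oplus W\Omega^1\xrightarrow{dV^n+V^n}\Fil^n\longto0.
\]
\item The cup product
\[
\HH^j(X,W_n\Omega^i)\times\HH^{m-j}(X,W_n\Omega^{m-i})\longto\HH^m(X,W_n\Omega^m)\cong W_n
\]
is a perfect pairing of $W_n$-modules of finite length.
\item We have $\HH^{i+j}(X,\bbZ_p(i))=\HH^j(X,W\Omega^i)^{F=1}$, and there are exact sequences
\[
0\to\HH^r(X,\bbZ_p(i))/p^n\to\HH^r(X,\bbZ/p^n(i))\to\HH^{r+1}(X,\bbZ_p(i))[p^n]\to0.
\]
\end{enumerate}
\end{prop}

\begin{proof}
See \cite{IR}, II, theorem 2.2 for (\textit{i}); \cite{Il1}, II, 2.17--2.19 for (\textit{ii});
\cite{IR}, II, theorem 1.2 for (\textit{iii}); \cite{Ek1}, II for (\textit{iv}); and \cite{IR}, IV,
\S3 together with \cite{CSS}, \S1.4 for (\textit{v}).
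\end{proof}

\begin{prop}[Ekedahl's product]\label{kunneth}
There is a bifunctor $\hstar$ on $\Dc$, exact in each variable, together with functorial exterior
products
\[
\HH^a(N)^i\times\HH^b(N')^j\longto\HH^{a+b}(N\hstar N')^{i+j},\qquad(x,y)\longmapsto x\ast y,
\]
compatible with shifts up to sign, such that the following holds:
\begin{enumerate}
\item The module $W$ is a unit. Thus, $N\hstar W\tw i\cong N\tw i$, and $x\ast1$ corresponds to
$\pm x$.
\item For smooth projective varieties $X$ and $X'$, there is an isomorphism
$M(X)\hstar M(X')\cong M(X\times X')$ that takes $x\ast y$ to
$x\times y=\pr_1^\ast x\cup\pr_2^\ast y$.
\end{enumerate}
\end{prop}

\begin{proof}
This is the completed derived product of \cite{Ek2}, I, and (\textit{ii}) is the K\"unneth formula
of \cite{Ek2}, II. See also the survey \cite{Il2}.
\end{proof}

\begin{prop}[Cycle classes]\label{cycles}\
\begin{enumerate}
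\item There are cycle class maps $\cl\colon\CH^i(X)\to\HH^{2i}(X,\bbZ_p(i))\subseteq
\HH^i(X,W\Omega^i)$, compatible with products. The trace $\Tr\colon\HH^m(X,W\Omega^m)\to W$ is an
isomorphism, and it takes the class of a closed point to $1$. We extend $\Tr$ by zero to all other
bidegrees.
\item A class $\gamma\in\HH^m(X\times X,W\Omega^m)$ acts on each group $\HH^j(X,W\Omega^i)$ by
$x\mapsto\pr_{2\ast}(\pr_1^\ast x\cup\gamma)$. The class of the diagonal acts as the identity, and an
exterior product $a\times b$ of cycle classes acts by $x\mapsto\Tr(x\cup a)\,b$.
\item If $X$ is a surface, then $\cl$ induces an injection $\NS(X)\otimes W\to\HH^1(X,W\Omega^1)$ with
torsion free cokernel.
\item There is an injection $\CH^2(X)\{p\}\to\HH^3(X,\bbQ_p/\bbZ_p(2))$ whose composition with the
connecting map to $\HH^4(X,\bbZ_p(2))$ is $\cl$, up to sign.
\end{enumerate}
\end{prop}

\begin{proof}
For (\textit{i}) and (\textit{ii}), see \cite{Gr}, II and \cite{CR}, \S3. Assertion (\textit{iii}) is
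contained in \cite{Il1}, II, 5.8 and 6.8. Assertion (\textit{iv}) concerns the $p$-adic version of
Bloch's map and is proved in \cite{GS}, III.
\end{proof}

\section{The $p$-Part of the Torsion Order of a Surface}

\subsection{Decomposition of the Diagonal}

Throughout this section, $S$ is a smooth, projective, connected surface over $k$ of finite torsion
order $t=\tord(S)$. We put $Y=S\times S$ and denote the class of the diagonal by
$\Delta\in\CH^2(Y)$. Let $D\subseteq\CH^2(Y)$ be the subgroup generated by the exterior products
$\CH^i(S)\times\CH^{2-i}(S)$ for $i=0,1,2$. The following facts are well known; we include the short
proof.

\begin{lemma}\label{decomp}\
\begin{enumerate}
\item We have $\CH_0(S)=\bbZ x_0$, the Albanese variety of $S$ is trivial, and $\Pic(S)=\NS(S)$.
\item The group $D$ is finitely generated. Its action on $\bbQ\oplus\NS(S)_\bbQ\oplus\bbQ$ identifies
$D\otimes\bbQ$ with $\bbQ\oplus\End(\NS(S)_\bbQ)\oplus\bbQ$.
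\item The order of $\Delta$ in $\CH^2(Y)/D$ is $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $A_0(S)$ is killed by $t$. It is divisible, being generated by images of Jacobians of
curves. Hence, it is trivial. It surjects onto the group of points of the Albanese variety, which
gives (\textit{i}). Consequently, $D$ is a quotient of $\bbZ\oplus(\NS(S)\otimes\NS(S))\oplus\bbZ$.
Since the intersection form on $\NS(S)_\bbQ$ is non-degenerate, we get (\textit{ii}).

Let us regard $S_{k(S)}$ as the generic fibre of $\pr_1$. The kernel of
$\CH^2(Y)\to\CH_0(S_{k(S)})$ is generated by the surfaces contained in $C\times S$, where $C$ runs
over the integral curves on $S$. Let $\tilde C$ be the normalisation of $C$. Such a surface either
dominates $C$ or is a fibre over $C$. In both cases it is the birational image of a divisor on
$\tilde C\times S$. As the Albanese variety of $S$ is trivial, we have
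$\Pic(\tilde C\times S)=\Pic(\tilde C)\oplus\Pic(S)$. So the kernel is generated by $x_0\times S$ and
$\Pic(S)\times\Pic(S)$. Therefore, $n\Delta\in D$ if and only if $n\delta_S$ is a multiple of $x_0$.
Comparing degrees, we see that this means $n(\delta_S-x_0)=0$.
\end{proof}

\begin{prop}[Kahn]\label{kahn}
For every prime $\ell\neq p$, the $\ell$-part of $t$ is the exponent of $\NS(S)\{\ell\}$. It is also
the exponent of $\Br(S)\{\ell\}$.
\end{prop}

\begin{proof}
The first assertion is the main result of \cite{Ka}. The action of $t\Delta\in D$ on
$\HH^2(S,\bbQ_\ell)$ shows that the Picard number of $S$ equals $b_2(S)$. In this case,
$\Br(S)\{\ell\}$ is dual to $\NS(S)\{\ell\}$ by \cite{Gro}, \S8.
\end{proof}

\subsection{The Hodge--Witt Cohomology}

We now describe the complex $M=M(S)$. Its essential part is the $R$-module
\[
Q=\bigl(\HH^2(S,W\calO)\stackrel d\longto\HH^2(S,W\Omega^1)\bigr),
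\]
which is concentrated in degrees $0$ and $1$. In general, it is not finitely generated over $W$.

\begin{prop}\label{structure}\
\begin{enumerate}
\item For $i\neq j$, the group $\HH^j(S,W\Omega^i)$ is killed by $t$. The groups $\HH^0(S,W\Omega^1)$,
$\HH^0(S,W\Omega^2)$ and $\HH^1(S,W\calO)$ vanish.
\item We have $\HH^1(S,W\Omega^1)=\NS(S)\otimes W$.
\item We have $\HH^2(M)=Q\oplus W\tw2$, and the second summand is generated by $\cl(x_0)$.
\item If $\rho$ denotes the Picard number of $S$, there is a finite direct sum decomposition
\[
\tau_{\leq1}M\cong W\oplus(W\tw1[-1])^{\rho}\oplus\bigoplus_\nu W_{a_\nu}\tw{i_\nu}[-1]
\qquad\text{with }i_\nu\in\{1,2\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
By proposition \ref{cycles}, (\textit{ii}), an element of $D$ acts as zero on $\HH^j(S,W\Omega^i)$ for
$i\neq j$, and it maps $\HH^1(S,W\Omega^1)$ into $\NS(S)\otimes W$. We apply this to $t\Delta$. Then
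(\textit{i}) follows from proposition \ref{hw}, (\textit{ii}), and (\textit{ii}) follows from
proposition \ref{cycles}, (\textit{iii}).

The module $\HH^2(S,W\Omega^2)$ is free on the $F$-invariant element $\cl(x_0)$. So $d$ vanishes on
the torsion group $\HH^2(S,W\Omega^1)$, which proves (\textit{iii}).

By (\textit{i}), we have $\HH^0(M)=W$. Restriction to $x_0$ is a retraction of $W\to M$, hence
$\tau_{\leq1}M\cong W\oplus\HH^1(M)[-1]$. The $R$-module $\HH^1(M)$ is concentrated in degrees $1$ and
$2$. In both degrees, it is finitely generated over $W$ with bijective $F$, and in degree $2$ it is a
torsion module. For $x\in\HH^1(M)^1$ and large $n$, we get $dx=p^nF^ndF^{-n}x=0$. By lemma \ref{lang},
(\textit{ii}), the module $\HH^1(M)$ is therefore a direct sum of $\rho$ copies of $W\tw1$ and of
finitely many modules $W_a\tw1$ and $W_a\tw2$.
\end{proof}

\begin{lemma}\label{forms}
Let $i\in\{0,1\}$. An integer kills $\HH^2(S,W\Omega^i)$ if and only if it kills
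$\HH^0(S,W_n\Omega^{2-i})$ for all $n$.
\end{lemma}

\begin{proof}
The group $\HH^2(S,W\Omega^i)$ is the projective limit of the groups $\HH^2(S,W_n\Omega^i)$. It
surjects onto each of them, since $S$ has dimension $2$. Now apply proposition \ref{hw},
(\textit{iv}).
\end{proof}

\subsection{The Brauer Group}

Let us abbreviate $N=\HH^2(S,W\Omega^1)$. We want to bound the exponent of $N$ in terms of the
Brauer group.

\begin{lemma}\label{brauer}
There are isomorphisms $\Br(S)\{p\}\cong\HH^3(S,\bbZ_p(1))=N^{F=1}$.
\end{lemma}

\begin{proof}
By proposition \ref{structure}, (\textit{ii}), we have $\HH^2(S,\bbZ_p(1))=\NS(S)\otimes\bbZ_p$. We
compare the Kummer sequence
\[
0\longto\NS(S)/p^n\longto\HH^2(S,\bbZ/p^n(1))\longto\Br(S)[p^n]\longto0
\]
with proposition \ref{hw}, (\textit{v}), and obtain $\Br(S)[p^n]\cong N^{F=1}[p^n]$. As $N$ is killed
by a power of $p$, the claim follows.
\end{proof}

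The Brauer group does not see the part of $N$ on which $F$ is nilpotent. The next proposition shows
that, by duality, this part is controlled by $\HH^2(S,W\calO)$.

\begin{prop}\label{exponent}
Let $e$ be a power of $p$ that kills $\HH^2(S,W\calO)$. Suppose that $e$ kills $\Br(S)\{p\}$, or that
$\NS(S)$ has no $p$-torsion. Then $e$ kills $N$.
\end{prop}

The proof requires two lemmas. The first one concerns $F$ on $N$, the second one concerns $V$ on
global $1$-forms.

\begin{lemma}\label{F_nilp}
If $e$ kills $\HH^2(S,W\calO)$ and $\Br(S)\{p\}$, then $eF^r=0$ on $N$ for some $r\geq0$.
\end{lemma}

\begin{proof}
Let $B=\bigcup_sF^sd\,\HH^2(S,W\calO)$. This is an $F$-stable submodule of $N$, and it is killed by
$e$. The quotient $C=N/B$ has finite length by propositions \ref{hw}, (\textit{i}) and
\ref{structure}.

We claim that $1-F$ is surjective on $B$. Modulo $(1-F)B$, an element $F^sdw$ is congruent to $dw$.
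The operator $1-V$ is an automorphism of the sheaf $W\calO$, so we can write $w=(1-V)w'$. Then
$dw=(F-1)dVw'$, which proves the claim. By the snake lemma, $N^{F=1}\to C^{F=1}$ is surjective.

Multiplication by $e$ induces a $W$-linear map $C\to N$ that commutes with $F$. By lemma
\ref{brauer}, this map kills $C^{F=1}$. By lemma \ref{lang}, it kills the summand of $C$ on which $F$
is bijective. On the other summand, $F$ is nilpotent.
\end{proof}

\begin{lemma}\label{V_inj}
Let $e$ kill $\HH^2(S,W\calO)$ and let $\eta\in\HH^0(S,W_n\Omega^1)$. Then $e\eta=0$ in each of the
following cases:
\begin{enumerate}
\item $V^r(e\eta)=0$ in $\HH^0(S,W_{n+r}\Omega^1)$ for some $r$;
\item $\NS(S)$ has no $p$-torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\HH^0(S,W\Omega^1)=0$ and $\HH^1(S,W\calO)=0$, the definition of $\Fil^n$ and proposition
\ref{hw}, (\textit{iii}) yield exact sequences
\begin{gather*}
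0\longto\HH^0(S,W_n\Omega^1)\stackrel{\partial_n}\longto\HH^1(S,\Fil^n)\longto\HH^1(S,W\Omega^1),\\
0\longto\HH^1(S,W\Omega^1)\stackrel{v_n}\longto\HH^1(S,\Fil^n)\longto\HH^2(S,W\calO),
\end{gather*}
where $v_n$ is induced by $V^n\colon W\Omega^1\to\Fil^n$. By the second sequence, there is an element
$y\in\HH^1(S,W\Omega^1)$ with $\partial_n(e\eta)=v_n(y)$. It suffices to show that $y=0$.

The operator $V^r$ maps $\Fil^n$ into $\Fil^{n+r}$ and commutes with the connecting maps. In case
(\textit{i}), we get
\[
v_{n+r}(y)=V^rv_n(y)=V^r\partial_n(e\eta)=\partial_{n+r}V^r(e\eta)=0,
\]
hence $y=0$. In any case, the first sequence shows that $V^ny=0$ in $\HH^1(S,W\Omega^1)$, so
$p^ny=F^nV^ny=0$. In case (\textit{ii}), this implies $y=0$ by proposition \ref{structure},
(\textit{ii}).
\end{proof}

\begin{proof}[Proof of proposition \ref{exponent}]
By lemma \ref{forms}, we have to show that $e\eta=0$ for every $\eta\in\HH^0(S,W_n\Omega^1)$. If
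$\NS(S)$ has no $p$-torsion, this is lemma \ref{V_inj}, (\textit{ii}). If $e$ kills $\Br(S)\{p\}$,
choose $r$ as in lemma \ref{F_nilp}. For every $x\in N$, the projection formula for $F$ and $V$ gives
\[
x\cup V^r(e\eta)=V^r(eF^rx\cup\eta)=0\qquad\text{in }\HH^2(S,W_{n+r}\Omega^2).
\]
The group $N$ surjects onto $\HH^2(S,W_{n+r}\Omega^1)$, and the cup product is perfect. Thus,
$V^r(e\eta)=0$, and lemma \ref{V_inj}, (\textit{i}) applies.
\end{proof}

\subsection{The Brauer Group vs.\ the Torsion Order}

Let $E\subseteq\HH^2(Y,W\Omega^2)$ be the $W$-submodule generated by $\cl(D)$. By proposition
\ref{structure}, it contains all products $x\times c$ with $x\in\HH^{2-i}(S,W\Omega^{2-i})$ and
$c\in\HH^i(S,W\Omega^i)$. We decompose the diagonal in cohomology first, and return to cycles
afterwards.

\begin{prop}\label{coh_decomp}
If an integer $e$ kills $Q$, then $e\cl(\Delta)\in E$.
\end{prop}

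\begin{proof}
We apply theorem \ref{lifting} to $M=M(S)$ and to the cohomological functor
\[
\Phi(M')=\HH^2(M\hstar M')^2.
\]
By proposition \ref{structure}, the complex $M$ is of the required form, with
$P=W\oplus(W\tw1[-1])^\rho$. Proposition \ref{kunneth} gives
\begin{equation}\label{Phi}
\Phi(M)=\HH^2(Y,W\Omega^2)\qquad\text{and}\qquad\Phi(W\tw i[-j])=\HH^{2-j}(S,W\Omega^{2-i}).
\end{equation}
In particular, $\Phi(W\tw2)$ and $\Phi(W\tw1)$ are the two components of $Q$, so they are killed by
$e$.

By proposition \ref{structure}, (\textit{iii}), the target of $\Phi(q)$ is
\[
\Phi(\HH^2(M)[-2])=\Phi(Q[-2])\oplus\HH^0(S,W\calO).
\]
The first summand is killed by $e$, because $\Phi$ is additive. For $\lambda\in W=\HH^0(S,W\calO)$,
the functoriality of exterior products shows that $\Phi(q)$ maps $\lambda\times\cl(x_0)$ to
$(0,\pm\lambda)$. Hence, we can choose $\lambda$ such that
\[
\gamma=\cl(\Delta)-\lambda\times\cl(x_0)
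\]
satisfies $e\,\Phi(q)(\gamma)=0$.

Now, theorem \ref{lifting} expresses $e\gamma$ as a sum of elements $\Phi(u)(x)$, where $u$ is a
morphism to $M$ from one of the objects $W$, $W\tw1[-1]$ and $W\tw2[-1]$. In the last case, $x$
belongs to $\HH^1(S,W\calO)=0$ by \eqref{Phi}. In the other cases, the source of $u$ is $W\tw i[-i]$
with $i\in\{0,1\}$, and $x$ belongs to $\HH^{2-i}(S,W\Omega^{2-i})$. Let $c\in\HH^i(S,W\Omega^i)$ be
the image of $1$ under $\HH^i(u)$. Using functoriality once more, we find
$\Phi(u)(x)=\pm x\times c\in E$. Thus, $e\gamma\in E$. As $\lambda\times\cl(x_0)\in E$, we conclude
that $e\cl(\Delta)\in E$.
\end{proof}

\begin{prop}\label{chow_decomp}
If $e\cl(\Delta)\in E$, then the $p$-part of $t$ divides $e$.
\end{prop}

\begin{proof}
Let $D'=D+\bbZ\Delta$. By lemma \ref{decomp}, this group is finitely generated, and $D'/D$ is cyclic
of order $t$. We claim that
\[
\cl\colon D'\otimes\bbZ_p\longto\HH^4(Y,\bbZ_p(2))\subseteq\HH^2(Y,W\Omega^2)
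\]
is injective. Let $z$ be in its kernel. Then $tz\in D\otimes\bbZ_p$ acts as zero on
\[
\bigoplus_i\HH^i(S,W\Omega^i)=W\oplus(\NS(S)\otimes W)\oplus W.
\]
By lemma \ref{decomp}, (\textit{ii}), it follows that $z$ is a torsion element. So $z$ belongs to
$D'\{p\}\subseteq\CH^2(Y)\{p\}$.

By proposition \ref{structure}, (\textit{i}), the rational crystalline cohomology of $S$ vanishes in
odd degrees, and the same holds for $Y$. Therefore, $\HH^3(Y,\bbZ_p(2))\subseteq\HH^1(Y,W\Omega^2)$ is
a torsion group. By proposition \ref{hw}, (\textit{v}), the connecting map
$\HH^3(Y,\bbQ_p/\bbZ_p(2))\to\HH^4(Y,\bbZ_p(2))$ has the kernel
$\HH^3(Y,\bbZ_p(2))\otimes\bbQ_p/\bbZ_p=0$. Proposition \ref{cycles}, (\textit{iv}) now shows that
$z=0$, as claimed.

The surjection $D\otimes W\to E$ is compatible with $1\otimes\sigma$ and $F$. By lemma \ref{lang},
(\textit{i}), applied to its kernel, every $F$-invariant element of $E$ comes from $D\otimes\bbZ_p$.
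This applies to $e\cl(\Delta)$. By the claim, we get $e\Delta\in D\otimes\bbZ_p$, so $e$ kills
$(D'/D)\otimes\bbZ_p=\bbZ_p/t\bbZ_p$.
\end{proof}

\begin{thm}\label{main}
Let $S$ be a smooth, projective, connected surface of finite torsion order over an algebraically
closed field of characteristic $p>0$. Then
\[
\tord(S)=\lcm\bigl(\exp\Br(S),\ \exp\HH^2(S,W\calO)\bigr).
\]
Moreover, the following conditions on a power $e$ of $p$ are equivalent:
\begin{enumerate}
\item the $p$-part of $\tord(S)$ divides $e$;
\item $e$ kills $\HH^2(S,W\calO)$ and $\HH^2(S,W\Omega^1)$;
\item $e$ kills $\HH^2(S,W\calO)$ and $\Br(S)\{p\}$;
\item $e$ kills $\HH^0(S,W_n\Omega^1)$ and $\HH^0(S,W_n\Omega^2)$ for all $n$.
\end{enumerate}
If $\NS(S)$ has no $p$-torsion, then the $p$-part of $\tord(S)$ is the exponent of $\HH^2(S,W\calO)$.
\end{thm}

\begin{proof}
Condition (\textit{i}) implies (\textit{ii}) by proposition \ref{structure}, (\textit{i}). The
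converse is the combination of propositions \ref{coh_decomp} and \ref{chow_decomp}. Lemma
\ref{brauer} and proposition \ref{exponent} give the equivalence of (\textit{ii}) and (\textit{iii}),
as well as the last assertion. Conditions (\textit{ii}) and (\textit{iv}) are equivalent by lemma
\ref{forms}. Hence, both sides of the formula have the same $p$-part. For the other primes, the
formula is proposition \ref{kahn}.
\end{proof}

\begin{cor}\label{trivial}
For a surface $S$ as in theorem \ref{main}, the following are equivalent:
\begin{enumerate}
\item $S$ is universally $\CH_0$-trivial;
\item $\Br(S)=0$ and $\HH^2(S,\calO)=0$;
\item $\HH^0(S,\Omega^1)=\HH^0(S,\Omega^2)=0$, and $\NS(S)$ has no torsion of order prime to $p$.
\end{enumerate}
\end{cor}

\begin{proof}
The group $\HH^2(S,W\calO)$ surjects onto $\HH^2(S,\calO)$. Conversely, if the latter vanishes, so do
all $\HH^2(S,W_n\calO)$, by induction on $n$. Thus, the two groups vanish simultaneously, and
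(\textit{i}) is equivalent to (\textit{ii}). By theorem \ref{main} and proposition \ref{kahn},
(\textit{i}) implies (\textit{iii}).

Assume (\textit{iii}). Then $\HH^2(S,\calO)=0$ by Serre duality. Furthermore,
$\NS(S)[p]=\HH^0(S,\Omega^1_{\log})$ is contained in $\HH^0(S,\Omega^1)=0$. The last assertion of
theorem \ref{main} and proposition \ref{kahn} give (\textit{i}).
\end{proof}

\subsection{The Picard Scheme and the N\'eron--Severi Lattice}

In characteristic $0$, a surface of finite torsion order satisfies $\chi(\calO_S)=1$. If this
equality holds in characteristic $p$, then Kahn's formula stays valid, provided that we use the finite
group scheme $\Pic^\tau_S$ instead of its group of points.

\begin{cor}\label{pic}
If $\chi(\calO_S)=1$, then $\tord(S)$ is the least positive integer that kills the group scheme
$\Pic^\tau_S$.
\end{cor}

\begin{proof}
By lemma \ref{decomp}, the group scheme $\Pic^0_S$ is infinitesimal, and we have
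$\Pic^\tau_S=\Pic^0_S\times\NS(S)_{\rm tors}$. Put $H=\HH^2(S,W\calO)$. Since $\HH^1(S,W\calO)=0$,
there is an exact sequence
\[
0\longto\HH^1(S,\calO)\longto H\stackrel V\longto H\longto\HH^2(S,\calO)\longto0.
\]
The module $H$ is finitely generated over $W_{\sigma^{-1}}[[V]]$, \cite{Il1}, II, \S2, and it is
killed by a power of $p$. The sum of the ranks of the modules $p^jH/p^{j+1}H$ over
$k_{\sigma^{-1}}[[V]]$ is the length of the cokernel of $V$ minus the length of its kernel. This
difference is $\chi(\calO_S)-1=0$. Hence, $H$ has finite length and $V$ is nilpotent on it. By
\cite{Il1}, II, 6.4, the $V$-power torsion of $H$ is the covariant Dieudonn\'e module of
$\Pic^0_S/(\Pic^0_S)_{\rm red}$. So $H$ and $\Pic^0_S$ have the same exponent.

Moreover, $d=F^ndV^n$ vanishes on $H$. By proposition \ref{hw}, (\textit{i}), the module $N$ has finite
length, so $\Br(S)\{p\}=N^{F=1}$ is finite. As $\HH^4(S,\bbZ_p(1))=0$, proposition \ref{hw},
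(\textit{v}) identifies this group with $\HH^3(S,\mu_{p^n})$ for large $n$. By flat duality,
\cite{Mi}, \S5, the group $\HH^3(S,\mu_{p^n})$ consists of the points of a perfect algebraic group
whose group of components is dual to $\HH^1(S,\mu_{p^n})=\NS(S)[p^n]$. Thus, $\Br(S)\{p\}$ is dual to
$\NS(S)\{p\}$. Together with proposition \ref{kahn}, this shows that $\Br(S)$ and
$\NS(S)_{\rm tors}$ have the same exponent, and theorem \ref{main} applies.
\end{proof}

When $\Pic^\tau_S$ has no $p$-part, the torsion order can still be divisible by $p$, since the
lattice $\Num(S)=\NS(S)/\NS(S)_{\rm tors}$ need not be unimodular. The hypothesis of the next
proposition holds for complete intersections and for K3 surfaces.

\begin{prop}\label{lattice}
Suppose that $\HH^1(S,\calO)=0$ and $\HH^0(S,\Omega^1)=0$. Then the $p$-part of $\tord(S)$, the
exponent of $\HH^2(S,W\calO)$ and the exponent of $(\Num(S)^\vee/\Num(S))\{p\}$ are equal.
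\end{prop}

\begin{proof}
As in corollary \ref{trivial}, the group $\NS(S)$ has no $p$-torsion. So the first two numbers agree
by theorem \ref{main}.

Next, we show that $\CH^2(Y)\{p\}=0$. By Serre duality and the K\"unneth formula, we have
$\HH^j(Y,\Omega^i)=0$ whenever $i+j$ is odd. Let $Z\Omega^2$ be the sheaf of closed $2$-forms on $Y$,
and consider the exact sequence of complexes
\[
0\longto Z\Omega^2[-2]\longto\tau_{\leq2}\Omega^\bullet\oplus\Omega^{\geq2}\longto\Omega^\bullet\longto0.
\]
The second map is surjective on $\HH^2$. By the above vanishing and the Cartier isomorphism, $\HH^3$
of the middle term is zero. Hence, $\HH^1(Y,Z\Omega^2)=0$. All global $2$-forms are closed, because
$\HH^0(Y,\Omega^3)=0$. If $C$ denotes the Cartier operator, then $1-C$ is surjective on the
finite-dimensional space $\HH^0(Y,\Omega^2)$. The exact sequence
\[
0\longto\Omega^2_{\log}\longto Z\Omega^2\xrightarrow{1-C}\Omega^2\longto0
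\]
now gives $\HH^3(Y,\bbZ/p(2))=0$. By d\'evissage, $\HH^3(Y,\bbQ_p/\bbZ_p(2))=0$, and proposition
\ref{cycles}, (\textit{iv}) shows that $\CH^2(Y)\{p\}=0$.

Let $n$ be the exponent of $\Num(S)^\vee/\Num(S)$. It is the order of the identity in
$\End(\Num(S))=\Num(S)^\vee\otimes\Num(S)$ modulo $\Num(S)\otimes\Num(S)$. Since $t\Delta\in D$, the
number $n$ divides $t$. Conversely, there is an element $w\in D$ such that $z=n\Delta-w$ acts as zero
on $\bbQ\oplus\NS(S)_\bbQ\oplus\bbQ$. By lemma \ref{decomp}, (\textit{ii}), applied to $tz$, the cycle
$z$ is torsion. Its order is prime to $p$, so the $p$-part of $t$ divides $n$.
\end{proof}

\begin{cor}
Over an algebraically closed field of characteristic $p>0$, the following holds:
\begin{enumerate}
\item Every Enriques surface has torsion order $2$. This includes the three types in characteristic
$2$.
\item Every supersingular K3 surface, that is, every K3 surface of Picard number $22$, has torsion
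order $p$.
\end{enumerate}
\end{cor}

\begin{proof}
The finiteness of the torsion order is known in both cases; for K3 surfaces, it goes back to
\cite{Fa}. It can be seen in all characteristics as follows. Finiteness depends only on the rational
Chow motive. Both kinds of surfaces carry a genus one fibration, and passing to the Jacobian
fibration does not change this motive, \cite{Kw}. For an Enriques surface, the Jacobian surface is
rational. For a supersingular K3 surface, it is a supersingular K3 surface whose fibration has a
section. Such a surface is unirational: by \cite{RS} if $p=2$, and by \cite{Zo} if $p$ is odd, since
its Artin invariant is then at most $9$.

An Enriques surface has $\chi(\calO_S)=1$, and $\Pic^\tau_S$ has order $2$, \cite{BM}. So (\textit{i})
follows from corollary \ref{pic}. The N\'eron--Severi group of a supersingular K3 surface is torsion
free, and its discriminant group is non-trivial and killed by $p$, \cite{Ar}, \cite{RS}. So
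(\textit{ii}) follows from propositions \ref{kahn} and \ref{lattice}.
\end{proof}

\begin{remark}
Let $p=2$. A classical Enriques surface has $\HH^2(S,W\calO)=0$ and $\Br(S)=\bbZ/2$. An Enriques
surface with $\Pic^\tau_S=\mu_2$ has $\HH^2(S,W\calO)=k$ and $\HH^2(S,W\Omega^1)=0$, hence $\Br(S)=0$;
see \cite{Il1}, II, 7.3. Thus, both terms are needed in formula \eqref{formula}.
\end{remark}

\end{document}
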